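\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Twistoriality, rank and regularity of quaternionic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
\begin{quote}
{\footnotesize We consider nonconstant continuous maps of class $W^{1,p}_{\loc}$, between connected almost quaternionic manifolds, whose differential is quaternionic linear almost everywhere. We obtain three results.\\
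\indent $\bullet$ If the manifolds are quaternionic and $p\geq2$, every such map is twistorial, real-analytic and of constant rank. Given a quaternionic connection on the codomain, it is totally geodesic for exactly one quaternionic connection on the domain.\\
\indent $\bullet$ With no integrability assumption, if $p>2$, every such map is smooth and of constant rank. It is twistorial precisely when it intertwines the $(0,2)$-parts of the torsions.\\
\indent $\bullet$ If $p<2$ then, for every pair of manifolds, such maps are uniformly dense among the continuous maps.\\
For compact codomains, continuity is automatic once $p$ reaches the dimension of the domain, and this bound is optimal as well.}
\end{quote}

\section*{Introduction}

The \emph{twistor space} of a quaternionic manifold $M$ is the bundle $Z_M$ of admissible complex structures on its tangent spaces; it is a complex manifold \cite{Sal}. A map between quaternionic manifolds is \emph{twistorial} if it lifts to a holomorphic map of the twistor spaces, and \emph{quaternionic} if its differential is quaternionic linear at each point.

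Ianu\c s, Marchiafava, Ornea and Pantilie \cite[Theorem 3.5]{IMOP} proved that the two notions agree for smooth maps whose differential does not vanish on any open set. They deduced that a quaternionic map is real-analytic away from the frontier of the zero set of its differential \cite[Corollary 3.6]{IMOP}. A nowhere zero differential is assumed in the later extension theorem \cite[Theorem 3.2]{MP}.

Here we show that this zero set is empty for every nonconstant quaternionic map on a connected manifold. In fact the rank is constant, even if neither structure is integrable (Theorem \ref{thm:rank}). We also reduce the differentiability assumption to the least possible Sobolev exponent. The main result (Theorem \ref{thm:main}) says that a nonconstant continuous $W^{1,2}_{\loc}$ map between connected quaternionic manifolds is twistorial if and only if its differential is quaternionic linear almost everywhere. Such a map is real-analytic everywhere. Moreover, after a uniquely determined change of the quaternionic connection of the domain, it is totally geodesic, and twistorial for the nonintegrable almost twistorial structures too. For exponents less than $2$ the result fails, for every pair of manifolds (Theorem \ref{thm:flex}).

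Section \ref{s:1} contains the linear algebra. In Section \ref{s:2} we prove that the rank is constant, by means of a Riccati equation satisfied by the second derivatives of the map. Section \ref{s:3} deals with regularity; it builds on the use of minors by Iwaniec and Martin \cite{IM} and by Shachar \cite{Sha} for conformal maps. The main result and its nonintegrable version are proved in Section \ref{s:4}, and the sharpness of the hypotheses in Section \ref{s:5}. One borderline case, that of exponent exactly $2$ and nonintegrable codomain, is not settled (Remark \ref{rem:end}). The Appendix compares our results with earlier ones.

\section{Quaternionic linear and bilinear maps}\label{s:1}

Let $V$ and $W$ be nonzero quaternionic vector spaces (see \cite{AM}, \cite{IMOP}). Thus $V$ carries an oriented three-dimensional Euclidean space $Q_V\subseteq\End(V)$ whose positive orthonormal bases $(J_1,J_2,J_3)$, called \emph{admissible}, satisfy $J_i^2=J_1J_2J_3=-{\rm Id}$. We put $J_0={\rm Id}$ and write $Z_V$ for the unit sphere of $Q_V$. We fix inner products on $V$ and $W$ which are Hermitian, that is, invariant under $Z_V$ and $Z_W$.

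A linear map $t:V\to W$ is \emph{quaternionic linear} if there is a map $\Phi_t:Z_V\to Z_W$ with $tJ=\Phi_t(J)t$ for all $J\in Z_V$. If $t\neq0$ then $\Phi_t$ is unique and extends to an orientation preserving isometry $Q_V\to Q_W$ \cite[Proposition 1.5]{IMOP}. Whenever such a $t$ is given, we use $\Phi_t$ to identify $Q_V=Q_W=Q$. Then $V$ and $W$ are modules over $\R\oplus Q\cong\Hq$ and $t$ is $\Hq$-linear. In particular, its rank is a positive multiple of $4$.

Let $K$ be the closed cone of quaternionic linear maps from $V$ to $W$. Once admissible bases are fixed, $(q,A)\mapsto qA$ is a proper injective immersion of $\bigl({\rm Sp}(1)\times(\Hom_{\Hq}(V,W)\setminus0)\bigr)/\{\pm1\}$ into $\Hom(V,W)\setminus0$, with image $K\setminus0$. So $K\setminus0$ is a submanifold, on which $\Phi_t$ depends smoothly on $t$.

For $\alpha\in V^*$ define $a_\alpha\in V^*\otimes Q_V$ and the symmetric bilinear map $S^\alpha$ by
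\begin{gather*}
a_\alpha(X)=-\sum_{i=1}^3\alpha(J_iX)J_i\,,\\
S^\alpha(X,Y)=\alpha(X)Y+\alpha(Y)X+a_\alpha(X)Y+a_\alpha(Y)X\,.
\end{gather*}
The map $Y\mapsto S^\alpha(X,Y)-a_\alpha(X)Y$ commutes with each $J_i$. If $\alpha\neq0$ and $X_0=\alpha^\sharp/|\alpha|$ then $S^\alpha(X_0,\cdot)=|\alpha|({\rm Id}+{\rm pr})$, where ${\rm pr}$ is the orthogonal projection onto the quaternionic line through $X_0$. Hence, for every linear map $t:V\to W$,
\begin{equation}\label{e:pos}
\langle tS^\alpha(X_0,\cdot),t\rangle\geq|\alpha|\,|t|^2.
\end{equation}
Every $a=\sum_ia_i\otimes J_i\in V^*\otimes Q_V$ decomposes, independently of the admissible basis, as
\begin{equation}\label{e:dec}
a=a_\alpha+a^0,\qquad\text{where }\alpha=\tfrac13\sum_{i=1}^3a_i\circ J_i\,.
\end{equation}
We also regard $a$ as the bilinear map $(X,Y)\mapsto a(X)Y$.

For a real bilinear map $C$ from one $\Hq$-module to another, and a unit imaginary quaternion $J$, put
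\begin{gather*}
\delta C(X,Y)=C(X,Y)-C(Y,X)\,,\\
C_J(X,Y)=C(X,Y)+JC(JX,Y)+JC(X,JY)-C(JX,JY)\,.
\end{gather*}
Thus $C_J$ is four times the $(0,2)$-part of $C$ with respect to $J$. The projections onto the maps which are $\Hq$-linear in the first, respectively the second, variable are
$$P_1C(X,Y)=\tfrac14\sum_{i=0}^3J_i^{-1}C(J_iX,Y)\,,\qquad P_2C(X,Y)=\tfrac14\sum_{i=0}^3J_i^{-1}C(X,J_iY)\,.$$
Let $\Theta=\frac43P_2(1-P_1)$. This operator commutes with composition, on either side, with $\Hq$-linear maps. The following is the algebraic fact behind the Obata connection.

\begin{lem}[cf.\ \cite{Oba}, \cite{AM}]\label{lem:obata}
If $C$ is $\Hq$-linear in the second variable then $C=\Theta\,\delta C$.
\end{lem}
\begin{proof}
The transpose of $C$ is fixed by $P_1$, so $(1-P_1)\delta C=(1-P_1)C$. Since $\sum_{j=0}^3J_j^{-1}qJ_j=4\,{\rm Re}\,q$ for $q\in\Hq$, we have $P_2P_1C=\frac14C$. Hence $P_2(1-P_1)\delta C=\frac34C$.
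\end{proof}

\begin{prop}\label{prop:alg}
Let $t\in K\setminus0$ and $a=a_\alpha+a^0\in V^*\otimes Q$. Let $B:V\times V\to W$ be a bilinear map such that $B-ta$ is $\Hq$-linear in the second variable, and put $\tau=\delta B$.

{\rm(i)} For $J\in Z_V$, we have $\tau_J=0$ if and only if
\begin{equation}\label{e:hol}
[a(JX),J]=J[a(X),J]\qquad\text{for all }X\in V.
\end{equation}

{\rm(ii)} If $\tau=0$ then $a^0=0$.

{\rm(iii)} $B=tS^\alpha+ta^0+\Theta(\tau-t\,\delta a^0)$.

{\rm(iv)} $a^0=L_u(\tau/|t|)$, where $u=t/|t|$. Here $L_u:\Lambda^2V^*\otimes W\to V^*\otimes Q_V$ is a linear map which is determined by $u$ and the Hermitian quaternionic structures, and depends smoothly on $u$.
\end{prop}
\begin{proof}
(i) Put $c(X)=[a(X),J]$ and $e(X)=Jc(X)-c(JX)$; both lie in the plane $J^\perp\subseteq Q$. By hypothesis $B(X,JY)=JB(X,Y)+c(X)tY$. It follows that $B_J(X,Y)=e(X)tY$, and so
$$\tau_J(X,Y)=e(X)tY-e(Y)tX\,.$$
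Thus $e=0$ implies $\tau_J=0$. Conversely, $\ker e$ has codimension at most $2$ and $\ker t$ has codimension at least $4$, so there is $Y\in\ker e$ with $tY\neq0$. If $\tau_J=0$ then $e(X)tY=0$ for all $X$. The nonzero elements of $Q$ are invertible, so $e=0$.

(ii) By (i), \eqref{e:hol} holds for all $J$. As $[a,J_1]=2(a_3J_2-a_2J_3)$, for $J=J_1$ it gives $a_3\circ J_1=a_2$, that is, $a_3\circ J_3=a_2\circ J_2$. By cyclic symmetry $a_i\circ J_i=\alpha$ for each $i$, which means that $a=a_\alpha$.

(iii) Apply Lemma \ref{lem:obata} to $B-tS^\alpha-ta^0=(B-ta)-t(S^\alpha-a_\alpha)$.

(iv) On the space of those $b\in V^*\otimes Q$ for which $b=b^0$, define $R_u(b)=(1-\delta\Theta)(u\,\delta b)$. If $R_u(b)=0$ then $ub-\Theta(u\,\delta b)$ is symmetric, and it differs from $ub$ by a map which is $\Hq$-linear in the second variable. Then $b=0$ by (ii), so $R_u$ is injective. Applying $\delta$ to (iii) gives $(1-\delta\Theta)\tau=|t|R_u(a^0)$. Hence we may take $L_u=(R_u^*R_u)^{-1}R_u^*(1-\delta\Theta)$.
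\end{proof}

We turn to $2$-forms. The map $\omega\mapsto\frac14\sum_{i=0}^3J_i^*\omega$ is an orthogonal projection of $\Lambda^2V^*$, independent of the admissible basis. Let $\Lambda_-V$ be its image and $\Lambda_+V$ its kernel. In dimension four these are the anti-self-dual and the self-dual forms.

\begin{prop}\label{prop:forms}
{\rm(i)} If $t\in K$ then $t^*(\Lambda_\pm W)\subseteq\Lambda_\pm V$.

{\rm(ii)} If $\xi\in V^*$ and $\omega\in\Lambda_\pm V$ are nonzero then $\xi\wedge\omega\neq0$.

{\rm(iii)} For $J\in Z_W$, the forms with $J^*\omega=-\omega$ belong to $\Lambda_+W$. Among them there is a form $\omega$ such that $|t|^2\leq C|t^*\omega|$ for all $t\in K$, with $C$ a constant.

{\rm(iv)} The map $t\mapsto\Lambda^2t$ is an immersion of $K\setminus0$ whose fibres are the pairs $\{t,-t\}$. On $K$, the functions $|\Lambda^2t|$ and $|t|^2$ are comparable.
\end{prop}
\begin{proof}
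Assertion (i) holds because $t^*$ commutes with the projections.

(ii) Otherwise, after rescaling, $\omega=\xi\wedge\eta$ with $\xi,\eta$ orthonormal. The squared norm of the $\Lambda_-$-part of $\omega$ is then $\frac14\bigl(1+\sum_{i=1}^3\langle\xi,J_i^*\eta\rangle^2\bigr)$. This lies in $[\frac14,\frac12]$, so it is neither $0$ nor $1$.

(iii) If $J_1^*\omega=-\omega$ then $\sum_{i=0}^3J_i^*\omega=(1+J_2^*)(1+J_1^*)\omega=0$. The form $\omega=\langle J_2\,\cdot,\cdot\rangle$ is of this type, and $t^*\omega(X,J_2X)=|tX|^2$.

(iv) Let $tX\neq0$ and choose $Y,Z$ with $tX,tY,tZ$ linearly independent. If $\Lambda^2t'=\Lambda^2t$ then $t'X$ lies both in the plane of $tX,tY$ and in that of $tX,tZ$, so it is a multiple of $tX$. The same holds for $Y$ and $Z$. The pairwise products of the three factors equal $1$, so $t'X=\pm tX$. Thus $V$ is the union of the kernels of $t$, $t'-t$ and $t'+t$, whence $t'=\pm t$.

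If $\dot t$ is in the kernel of the differential at $t$ then $\dot tX\wedge tY+tX\wedge\dot tY=0$, and similarly for the other two pairs. In the same way, $\dot tX,\dot tY,\dot tZ$ are multiples of $tX,tY,tZ$, and now the pairwise sums of the factors vanish. So $\dot tX=0$ for all $X\notin\ker t$, and $\dot t=0$. The last assertion follows from homogeneity and compactness.
\end{proof}

\section{The rank of a quaternionic map}\label{s:2}

Manifolds will be smooth and of positive dimension. An \emph{almost quaternionic manifold} is a manifold $M$ with a smooth subbundle $Q_M\subseteq\End(TM)$ which makes each tangent space a quaternionic vector space. The sphere bundle of $Q_M$ is denoted by $\pi_M:Z_M\to M$. A connection on $M$ is \emph{compatible} if it preserves $Q_M$. Compatible connections always exist, and they preserve the metric and the bracket of $Q_M$.

The manifold is \emph{quaternionic} if it admits a torsion-free compatible connection and, in case $\dim M=4$, its conformal structure is anti-self-dual. The torsion-free compatible connections are then called \emph{quaternionic}. They are the connections $\nabla+S^\beta$, where $\nabla$ is any one of them and $\beta$ is a $1$-form (\cite{Opr}; see \cite{AM}).

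\begin{defn}[cf.\ \cite{IMOP}]
A smooth map between almost quaternionic manifolds is \emph{quaternionic} if its differential is quaternionic linear at every point.
\end{defn}

In \cite{IMOP} a lift to the sphere bundles is part of the data. We assume no lift over the zeros of the differential.

Let $M$ and $N$ be almost quaternionic, of dimensions $4m$ and $4n$. Fix compatible connections $\nabla^M$ and $\nabla^N$, with torsions $T^M$ and $T^N$, and auxiliary Hermitian metrics. Let $\phi:U\to N$ be a quaternionic map on an open set $U\subseteq M$, and suppose that $t=\dif\phi$ is nowhere zero. The maps $\Phi_t$ form a smooth lift $\Phi:Z_U\to Z_N$ and identify $Q_U$ with $\phi^*Q_N$. On this bundle
\begin{equation}\label{e:a}
\phi^*\nabla^N=\nabla^M+[a,\cdot\,]
\end{equation}
for a unique $Q_U$-valued $1$-form $a$. We write $a=a_\alpha+a^0$, as in \eqref{e:dec}.

\begin{prop}\label{prop:hess}
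With $u=t/|t|$, we have
\begin{gather}
a^0=L_u\bigl(|t|\,T^N(u\,\cdot,u\,\cdot)-uT^M\bigr)\,,\label{e:a0}\\
\nabla t=t\bigl(S^\alpha+a^0-\Theta(T^M+\delta a^0)\bigr)+(\Theta T^N)(t\,\cdot,t\,\cdot)\,.\label{e:hess}
\end{gather}
If both connections are torsion-free then $a=a_\alpha$ and $\nabla t=tS^\alpha$.
\end{prop}
\begin{proof}
Differentiating $tJ=Jt$, for a local section $J$ of $Q_U$, we obtain $(\nabla_Xt)J-J\,\nabla_Xt=[a(X),J]t$. So $\nabla_Xt-ta(X)$ is $\Hq$-linear, and Proposition \ref{prop:alg} applies to $B(X,Y)=(\nabla_Xt)Y$. For this $B$,
\begin{equation}\label{e:tau}
\tau(X,Y)=T^N(tX,tY)-tT^M(X,Y)\,,
\end{equation}
and the two formulae are assertions (iv) and (iii) of that proposition.
\end{proof}

The next theorem is stated in the generality needed in Section \ref{s:3}.

\begin{thm}\label{thm:rank}
Let $M$ and $N$ be almost quaternionic manifolds, with $M$ connected. Let $\phi:M\to N$ be a $C^1$ map which is smooth and quaternionic on $U=\{\dif\phi\neq0\}$. Then $\phi$ has constant rank. In particular, either $\phi$ is constant or $U=M$.
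\end{thm}
\begin{proof}
Equation \eqref{e:hess} has the form $\nabla_Xt=t\circ C_X+C'_X\circ t$. Therefore $t$ is parallel for suitable connections on $TU$ and $\phi^*TN|_U$, and its rank is locally constant on $U$. It remains to prove that $U$ is closed.

Let $x_0\in\overline U$, and let $D$ be a compact normal ball of radius $2\rho$ centred at $x_0$. The symbol $O$ will refer to bounds which are uniform on $D\cap U$. Since $\phi$ is $C^1$, we have $t=O(1)$. We shall show that $\alpha$ is bounded near $x_0$.

By \eqref{e:a0}, $a^0=f_0(u)+|t|f_1(u)$, where $f_0$ and $f_1$ are smooth on the bundle, over $M\times N$, of quaternionic linear maps of norm one. The part of this bundle over $D\times\phi(D)$ is compact. Hence $a^0=O(1)$ and, by \eqref{e:hess},
\begin{equation}\label{e:dt}
\nabla t=tS^\alpha+O(|t|)\,.
\end{equation}
Consequently $\nabla u$ and $\dif|t|$ are $O(1+|\alpha|)$, and then so is $\nabla a^0$.

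The curvatures of the two connections in \eqref{e:a} are $O(1)$, because $t$ is bounded. Taking their difference we find, for unit vectors $X$ and $Y$,
$$(\nabla_Xa)(Y)-(\nabla_Ya)(X)+a(T^M(X,Y))+[a(X),a(Y)]=O(1)\,.$$
The bundle map $\alpha\mapsto a_\alpha$ is parallel, so this gives
\begin{equation}\label{e:ric}
a_{\nabla_X\alpha}(Y)-a_{\nabla_Y\alpha}(X)+[a_\alpha(X),a_\alpha(Y)]=O(1+|\alpha|)\,.
\end{equation}
Where $\alpha\neq0$, put $X_0=\alpha^\sharp/|\alpha|$, $X_i=J_iX_0$ and $h_i=(\nabla_{X_i}\alpha)(X_i)$, for $0\leq i\leq3$. Then $a_\alpha(X_0)=0$, and $a_\alpha(X_i)=|\alpha|J_i$ for $i\geq1$. Let $(i,j,k)$ be a cyclic permutation of $(1,2,3)$. The $J_k$-components of \eqref{e:ric}, for the pairs $(X_0,X_k)$ and $(X_i,X_j)$, are
$$h_0+h_k=O(1+|\alpha|)\,,\qquad h_i+h_j+2|\alpha|^2=O(1+|\alpha|)\,.$$
Hence $h_0=|\alpha|^2+O(1+|\alpha|)$. The covariant derivatives of the auxiliary metrics are bounded. So, using also \eqref{e:pos} and \eqref{e:dt}, we get
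$$X_0(|\alpha|)=|\alpha|^2+O(1+|\alpha|)\,,\qquad X_0(\log|t|)\geq|\alpha|-O(1)\,.$$
Thus there is $R\geq2/\rho$ such that, on the open set $U'=\{|\alpha|>R\}\subseteq U\cap{\rm int}\,D$,
\begin{equation}\label{e:flow}
X_0(1/|\alpha|)\leq-\tfrac12\,,\qquad X_0(|t|)\geq0\,.
\end{equation}

Suppose that some $x\in U'$ has $\dist(x,x_0)<\rho$, and let $\gamma$ be the maximal integral curve of $X_0$ in $U'$ starting at $x$. By \eqref{e:flow}, up to time $\rho$ it stays in
$$\{\,y:\dist(y,x)\leq\rho\,,\ |t(y)|\geq|t(x)|\,,\ |\alpha(y)|\geq|\alpha(x)|\,\}\,.$$
This is a compact subset of $U'$, since $t$ is continuous on all of $M$. So $\gamma$ is defined on $[0,\rho]$. But then $1/|\alpha(\gamma(\rho))|<1/R-\rho/2\leq0$, which is absurd.

Therefore $|\alpha|\leq R$ at all points of $U$ at distance less than $\rho$ from $x_0$. By \eqref{e:dt}, $\dif\log|t|$ is bounded there. Along the radial geodesic from one of these points to $x_0$, the continuous function $|t|$ cannot then reach zero. Hence $x_0\in U$.
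\end{proof}

\section{Weakly quaternionic maps}\label{s:3}

For a continuous map between manifolds, the classes $W^{k,p}_{\loc}$ are defined by means of charts.

\begin{defn}
A map between almost quaternionic manifolds is \emph{weakly quaternionic} if it is continuous, of class $W^{1,1}_{\loc}$, and its differential is quaternionic linear almost everywhere.
\end{defn}

By Proposition \ref{prop:forms}(ii), the exterior derivative has injective symbol on $\Lambda_+M$ and on $\Lambda_-M$. By elliptic regularity, a locally integrable section $\sigma$ of either bundle therefore satisfies
\begin{equation}\label{e:ell}
\dif\sigma\in W^{k,q}_{\loc}\ \Longrightarrow\ \sigma\in W^{k+1,q}_{\loc}\qquad(k\geq0,\ 1<q<\infty)\,.
\end{equation}

\begin{thm}\label{thm:reg}
Let $M$ and $N$ be almost quaternionic manifolds, with $M$ connected, and let $\phi:M\to N$ be weakly quaternionic, of class $W^{1,p}_{\loc}$. Suppose that $p>2$, or that $p=2$ and $N$ is quaternionic. Then $\phi$ is a smooth quaternionic map of constant rank.
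\end{thm}
\begin{proof}
Let $\mu$ be the map induced by $\dif\phi$ on $2$-forms. In charts it is the array of the forms $\dif\phi^i\wedge\dif\phi^j$. These are closed as distributions, as one sees by mollifying $\phi\in W^{1,2}_{\loc}$. By Proposition \ref{prop:forms}(iv), $|\mu|$ is comparable with $|\dif\phi|^2$. Write $\mathcal W^k=\bigcap_{q<\infty}W^{k,q}_{\loc}$. This space is closed under products and, for $k\geq1$, under composition with smooth functions.

\emph{Step 1: $\phi\in\mathcal W^1$.} Suppose first that $N$ is quaternionic. Near each of its points there is an integrable section $J$ of $Z_N$, given by a complex hypersurface of $Z_N$ transverse to the fibres (see \cite{AMP}, \cite[Remark 2.10]{IMOP}). Let $z^i$ be holomorphic coordinates for $J$. The real and imaginary parts of the forms $\dif z^i\wedge\dif z^j$ span the forms with $J^*\omega=-\omega$. By Proposition \ref{prop:forms}(i),(iii), their pull-backs are closed sections of $\Lambda_+M$, so they are smooth by \eqref{e:ell}. By Proposition \ref{prop:forms}(iii) again, $\dif\phi$ is locally bounded.

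Now let $N$ be arbitrary and $p>2$. Work in charts around $x_0$ and $\phi(x_0)$. For a linear map $\nu:\Lambda^2(\R^{4n})^*\to\Lambda^2(\R^{4m})^*$, let $\Pi_{x,y}\nu$ be the sum of its two components from $(\Lambda_\pm N)_y$ to $(\Lambda_\mp M)_x$. Put $\Pi=\Pi_{x_0,\phi(x_0)}$. We have $\Pi_{x,\phi(x)}\mu(x)=0$ almost everywhere.

By Proposition \ref{prop:forms}(ii), the linear map $\nu\mapsto(\Pi\nu,|\xi|^{-1}\xi\wedge\nu)$ is injective for each $\xi\neq0$. So it has a left inverse which is smooth and homogeneous of degree zero in $\xi$. Let $1<s<4m$ and $1/s^*=1/s-1/(4m)$. Taking Fourier transforms, we obtain
$$\nu=\mathcal S(\Pi\nu)+\mathcal I(\dif\nu)$$
for compactly supported $\nu\in L^s$ with $\dif\nu\in L^s$. Here $\mathcal S$ is bounded on every $L^q$, $1<q<\infty$, and $\mathcal I$ maps $L^s$ to $L^{s^*}$, by the Mikhlin and Hardy--Littlewood--Sobolev theorems.

Assume $\mu\in L^s_{\loc}$ and take $\nu=\chi\mu$, where $\chi$ is a cut-off function equal to $1$ near $x_0$. Then $\Pi\nu=b\nu$, where $b=\Pi-\Pi_{x,\phi(x)}$ on the support of $\chi$ and $b=0$ elsewhere. As $\phi$ is continuous, we may choose this support so small that $\mathcal Sb$ has norm at most $\frac12$ on both $L^s$ and $L^{s^*}$. The function $g=\nu-\mathcal Sb\nu=\mathcal I(\dif\chi\wedge\mu)$ belongs to both spaces, hence so does $\nu=\sum_{k\geq0}(\mathcal Sb)^kg$. Thus $\mu\in L^{s^*}_{\loc}$. Starting from some $s\in(1,p/2]$ and repeating the argument, we reach every finite exponent.

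\emph{Step 2: if $\phi\in\mathcal W^k$ on an open set, with $k\geq1$, then $\mu\in\mathcal W^k$ there.} Let $\omega$ be a smooth local section of $\Lambda_\pm N$. Then $\phi^*\omega$ is a section of $\Lambda_\pm M$, and $\dif(\phi^*\omega)=\phi^*\dif\omega\in\mathcal W^{k-1}$. By \eqref{e:ell}, $\phi^*\omega\in\mathcal W^k$. The claim follows, since $\Lambda^2T^*N$ has local frames made of such sections.

\emph{Step 3: from $\mu$ to $\dif\phi$.} By the first two steps, $\mu$ is continuous. Let $U=\{\mu\neq0\}$. By Proposition \ref{prop:forms}(iv), the bundle of nonzero quaternionic linear maps over $M\times N$ doubly covers a closed submanifold of the bundle of nonzero linear maps $\Lambda^2T^*N\to\Lambda^2T^*M$. On $U$, the map $\mu$ takes values in this submanifold almost everywhere, hence everywhere. So, near any point of $U$, it has a continuous lift $t$, which is of class $\mathcal W^k$ whenever $\phi$ and $\mu$ are. We have $\dif\phi=\varepsilon t$ for a measurable function $\varepsilon$ with values $\pm1$.

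We claim that $\varepsilon$ is locally constant. Choose two components $t^1,t^2$ of $t$ which are linearly independent near the given point. Any smooth $(4m-1)$-form $\beta$, supported in a small neighbourhood of this point, can be written as $t^1\wedge\psi_1+t^2\wedge\psi_2$, where the forms $\psi_i$ depend linearly on $\beta$ and smoothly on $(t^1,t^2)$. They are compactly supported and of class $\mathcal W^1$. The forms $\varepsilon t^i=\dif\phi^i$ are bounded and closed, so $\int\varepsilon\,t^i\wedge\dif\psi_i=0$. Therefore
$$\Bigl|\int\varepsilon\,\dif\beta\Bigr|=\Bigl|\sum_{i=1}^2\int\varepsilon\,\dif t^i\wedge\psi_i\Bigr|\leq C\int|\nabla t|\,|\beta|\,.$$
This shows that $\varepsilon\in\mathcal W^1$. So $\varepsilon$ is continuous, which proves the claim.

Together with Step 2, it follows that on $U$ the condition $\phi\in\mathcal W^k$ implies $\phi\in\mathcal W^{k+1}$. Thus $\phi$ is smooth on $U$, and quaternionic there by continuity. Finally, $|\dif\phi|^2\leq C|\mu|$ almost everywhere, so the extension of $\dif\phi|_U$ by zero is a continuous representative of $\dif\phi$. Hence $\phi$ is $C^1$, and Theorem \ref{thm:rank} applies.
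\end{proof}

\begin{rem}\label{rem:end}
For $p=2$, integrability was used only to find closed sections of $\Lambda_+N$ which control $|\dif\phi|$. One integrable local section of $Z_N$ around each point is enough for this. So is $\dim N=4$, because then there are local frames of closed and co-closed $2$-forms \cite[Appendix A]{Sha}. We do not know whether Theorem \ref{thm:reg} holds for $p=2$ and every almost quaternionic $N$.
\end{rem}

\section{Twistorial maps}\label{s:4}

A compatible connection on $M$ splits $T_JZ_M$ into a horizontal space, identified with $T_{\pi_M(J)}M$, and the vertical space $J^\perp\subseteq Q_M$. Define almost complex structures on $Z_M$ by
$$\J_M(X,v)=(JX,Jv)\,,\qquad\J'_M(X,v)=(JX,-Jv)\,.$$
If $M$ and the connection are quaternionic then $\J_M$ is integrable and independent of the connection, whereas $\J'_M$ is never integrable. In that case $M$ has a canonical real-analytic structure, for which $\pi_M$ is real-analytic (see \cite{Sal} and \cite[Examples 2.9 and 2.11]{IMOP}).

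A map $\phi:M\to N$ is \emph{twistorial} if there is a smooth holomorphic map $\Psi:(Z_M,\J_M)\to(Z_N,\J_N)$ with $\pi_N\circ\Psi=\phi\circ\pi_M$. Then $\phi$ is smooth, and by differentiating this equality we get
\begin{equation}\label{e:lift}
\dif\phi\circ J=\Psi(J)\circ\dif\phi\qquad(J\in Z_M)\,.
\end{equation}
The same is true if $\Psi$ is holomorphic for $\J'_M$ and $\J'_N$.

\begin{thm}\label{thm:almost}
Let $M$ and $N$ be almost quaternionic manifolds with compatible connections, and let $M$ be connected. For a nonconstant map $\phi:M\to N$, the following conditions are equivalent.

{\rm(i)} $\phi$ is twistorial.

{\rm(ii)} $\phi$ is weakly quaternionic, of class $W^{1,p}_{\loc}$ for some $p>2$, and at almost every point where $t=\dif\phi$ is nonzero we have
\begin{equation}\label{e:tors}
t\,T^M_J(X,Y)=T^N_{\Phi_t(J)}(tX,tY)\qquad\text{for all }J,X,Y.
\end{equation}
When they hold, $\phi$ has constant positive rank and its holomorphic lift is unique.
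\end{thm}
\begin{proof}
Under either condition, Theorem \ref{thm:reg} shows that $\phi$ is quaternionic and of constant positive rank. So the lift $\Phi$ of Section \ref{s:2} is defined and smooth on all of $Z_M$. By \eqref{e:lift} it is the only possible holomorphic lift. By \eqref{e:a},
\begin{equation}\label{e:dPhi}
\dif\Phi_J(X,v)=\bigl(tX,\,v+[a(X),J]\bigr)\,.
\end{equation}
Hence $\Phi$ is holomorphic at $J$ if and only if \eqref{e:hol} holds (cf.\ \cite[Proposition 3.2]{IMOP}). By Proposition \ref{prop:alg}(i) and \eqref{e:tau}, this is equivalent to \eqref{e:tors} at $J$. By continuity, \eqref{e:tors} holds everywhere if it holds almost everywhere.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $M$ and $N$ be quaternionic manifolds, with $M$ connected. For a nonconstant map $\phi:M\to N$, the following conditions are equivalent.

{\rm(i)} $\phi$ is weakly quaternionic and of class $W^{1,2}_{\loc}$.

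{\rm(ii)} $\phi$ is twistorial.

{\rm(iii)} $\phi$ is quaternionic and, for each quaternionic connection on $N$, there is exactly one quaternionic connection on $M$ for which $\nabla\dif\phi=0$.

{\rm(iv)} For each quaternionic connection on $N$, there is a quaternionic connection on $M$ for which $\phi$ lifts to a holomorphic map $(Z_M,\J'_M)\to(Z_N,\J'_N)$.

When they hold, $\phi$ is real-analytic and has constant positive rank, and the lifts in {\rm(ii)} and {\rm(iv)} are unique and equal.
\end{thm}
\begin{proof}
Condition (iii) implies (i) trivially, and (ii) and (iv) imply it by \eqref{e:lift}.

Assume (i), and choose quaternionic connections $\nabla^M$ and $\nabla^N$. By Theorem \ref{thm:reg}, $\phi$ is a smooth quaternionic map of constant positive rank. The torsions vanish, so Theorem \ref{thm:almost} gives (ii). The holomorphic map $\Phi$ is real-analytic. Hence so is $\phi$, which locally equals $\pi_N\circ\Phi\circ s$ for a real-analytic section $s$ of $Z_M$.

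By Proposition \ref{prop:hess}, $\nabla\dif\phi=\dif\phi\circ S^\alpha$, where the $1$-form $\alpha$ is now smooth on the whole of $M$. So $\dif\phi$ is parallel when $\nabla^M$ is replaced by the quaternionic connection $\nabla^M+S^\alpha$. If the same holds for $\nabla^M+S^\alpha+S^\beta$ then $\dif\phi\circ S^\beta=0$, and $\beta=0$ by \eqref{e:pos}. This proves (iii).

On $Q_M$, the connection $\nabla^M+S^\alpha$ induces $\nabla^M+[a_\alpha,\cdot\,]=\phi^*\nabla^N$. For this connection \eqref{e:dPhi} reads $\dif\Phi_J(X,v)=(tX,v)$, which gives (iv). By \eqref{e:lift}, any lift as in (ii) or (iv) equals $\Phi$.
\end{proof}

\begin{rem}
On a connected domain, the hypothesis on the zero set of $\dif\phi$ in \cite[Theorems 3.5 and 3.7]{IMOP} may therefore be replaced by the assumption that $\phi$ is nonconstant. Constant maps, with a prescribed lift, do have to be excluded \cite[Remark 3.8]{IMOP}.
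\end{rem}

\begin{cor}
Let $\phi:M\to N$ be a nonconstant quaternionic map between almost quaternionic manifolds, with $M$ connected, and let $4r$ be its rank.

{\rm(i)} If $M$ and $N$ are quaternionic and $r<m$ then every nonempty fibre of $\phi$ is a closed hypercomplex submanifold of codimension $4r$.

{\rm(ii)} The real Pontryagin class of $Q_M$ satisfies $p_1(Q_M)^{r+1}=0$. In particular, if $M$ is compact quaternionic-K\"ahler with nonzero scalar curvature then $\phi$ is an immersion.
\end{cor}
\begin{proof}
(i) The fibres are submanifolds, since the rank is constant. For the connection of Theorem \ref{thm:main}(iii), $\ker\dif\phi$ is parallel. Also, an admissible basis of $(Q_N)_y$ gives a parallel frame of $Q_M$ along $\phi^{-1}(y)$. So this fibre carries an almost hypercomplex structure which is parallel for a torsion-free connection.

(ii) We have $Q_M=\phi^*Q_N$ over all of $M$, and $\phi^*$ annihilates the forms of degree greater than $4r$. In the quaternionic-K\"ahler case, $p_1(Q_M)$ is represented by a nonzero multiple of the fundamental $4$-form, whose $m$-th power is a volume form (see \cite[Chapter 14]{Bes}). Hence $r=m$.
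\end{proof}

\section{Examples and sharpness of the hypotheses}\label{s:5}

Below the exponent $2$, weakly quaternionic maps are abundant.

\begin{thm}\label{thm:flex}
Let $M$ and $N$ be connected almost quaternionic manifolds, fix a Riemannian metric on $N$, and let $1\leq p<2$. Every continuous map from $M$ to $N$ is a uniform limit of weakly quaternionic maps of class $W^{1,p}_{\loc}$. Moreover, there are weakly quaternionic maps of this class which are nonconstant, but constant on a nonempty open set; these are neither smooth nor twistorial.
\end{thm}

The proof is by convex integration and needs three lemmas. We may assume $p>1$. Let $K$ be the cone of quaternionic linear maps $\Hq^m\to\Hq^n$, let $\Omega_0=(0,1)^{4m}$, and put
$$f(A)=\dist(A,K)\,|A|^{p-1}\qquad\bigl(A\in\Hom_\R(\Hq^m,\Hq^n)\bigr)\,.$$

\begin{lem}[cf.\ \cite{Yan}, \cite{KMSX}]\label{lem:hull}
For every $A$, the infimum $h(A)$ of $\int_{\Omega_0}f(A+\dif\psi)$ over $\psi\in C_c^\infty(\Omega_0,\Hq^n)$ is zero.
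\end{lem}
\begin{proof}
The function $h$ is the quasiconvex envelope of $f$. It is therefore convex along lines with direction of rank one, and locally Lipschitz \cite[Chapters 5 and 6]{Dac}. Also, $h\geq0$, $h|_K=0$, and $h(sA)=s^ph(A)$ for $s>0$.

Any map of rank one can be written as $\iota\circ\diag(1,0,0,0)\circ\pi$, where $\pi:\Hq^m\to\Hq$ and $\iota:\Hq\to\Hq^n$ are $\Hq$-linear. The function $g(x)=h(\iota\circ\diag(x)\circ\pi)$ on $\R^4$ is convex in each variable. The elements of ${\rm SO}(4)$ are quaternionic linear, so $g$ vanishes at those vertices of $[-1,1]^4$ which have an even number of minus signs.

Let $v$ be one of the other vertices, and let $\eta>0$. For $0\leq i\leq4$, let $v_i$ be obtained from $v$ by multiplying its first $i$ coordinates by $1+\eta$. Let $w_i$ be $v_{i-1}$ with the sign of its $i$-th coordinate reversed. Then
$$v_{i-1}=\tfrac{2}{2+\eta}\,v_i+\tfrac{\eta}{2+\eta}\,w_i\,,$$
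and $g(w_i)=O(\eta)$, because $w_i$ is within $O(\eta)$ of an even vertex. Four applications of convexity give
$$g(v)\leq(1+\tfrac\eta2)^{-4}(1+\eta)^p\,g(v)+O(\eta^2)\,.$$
Letting $\eta\to0$ we get $(2-p)g(v)\leq0$. So $g$ vanishes at all the vertices, and hence on the cube. Thus $h$ vanishes on the maps of rank one.

We continue by induction on the rank $k\geq2$ of $A$. Write $A=A_1+\dots+A_k$, with summands of rank one. The function $h(\sum x_iA_i)$ is convex in each $x_i$, and it vanishes when some $x_i$ is zero. So doubling one variable at least doubles its value. Therefore $2^ph(A)=h(2A)\geq2^kh(A)$, and $h(A)=0$.
\end{proof}

The next lemma is the usual way of inserting rescaled test functions into a smooth map.

\begin{lem}\label{lem:insert}
Let $\Omega\subseteq\R^{4m}$ be bounded and open, let $u$ be an $\R^{4n}$-valued map which is smooth near $\overline\Omega$, and let $H:\overline\Omega\to{\rm GL}(4m,\R)$ be continuous. For $j=1,2$, let $F_j(x,y,A)$ and $g_j(x)$ be nonnegative and continuous, for $x\in\overline\Omega$, $y$ near $u(\overline\Omega)$ and all $A$. Suppose that for each $x\in\Omega$ there is $\psi_x\in C_c^\infty(H(x)\Omega_0,\R^{4n})$ such that, for both $j$, the mean value of
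$$z\mapsto F_j\bigl(x,u(x),\dif u(x)+\dif\psi_x(z)\bigr)$$
over $H(x)\Omega_0$ is at most $g_j(x)$. Then for each $\eta>0$ there is $\psi\in C_c^\infty(\Omega,\R^{4n})$ with $|\psi|\leq\eta$ and
$$\int_\Omega F_j(x,u+\psi,\dif u+\dif\psi)\leq\int_\Omega g_j+\eta\qquad(j=1,2)\,.$$
\end{lem}
\begin{proof}
On $x+rH(x)\Omega_0$ consider the function $r\psi_x((\cdot-x)/r)$. For all small $r$, depending on $x$, it is bounded by $\eta$, and the resulting mean value of $F_j$ exceeds that of $g_j$ by at most $\eta/(2|\Omega|)$. These parallelepipeds have bounded eccentricity. By Vitali's theorem, finitely many disjoint ones cover $\Omega$ up to a set of arbitrarily small measure. On this set we put $\psi=0$, and use that $F_j(x,u,\dif u)$ is bounded.
\end{proof}

\begin{lem}\label{lem:step}
There is a constant $C$ such that every $A$ admits $\psi\in C_c^\infty(\Omega_0,\Hq^n)$ with
$$\int_{\Omega_0}f(A+\dif\psi)\leq\tfrac12f(A)\,,\qquad\int_{\Omega_0}|\dif\psi|^p\leq Cf(A)\,.$$
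\end{lem}
\begin{proof}
Let $\theta>0$. By Lemma \ref{lem:hull}, the compactness of the unit sphere and homogeneity, there is $C_\theta$ such that every $A'$ admits a test function $\psi'$ with $\int f(A'+\dif\psi')\leq\theta|A'|^p$ and $|\dif\psi'|\leq C_\theta|A'|$. Below, $c$ denotes constants depending only on $m$, $n$ and $p$.

If $A\in K$ take $\psi=0$. Otherwise write $A=A_0+E$, with $A_0\in K$ and $|E|=\dist(A,K)=\kappa|A|$. Then $0<\kappa\leq1$ and $f(A)=\kappa|A|^p$. Let $\chi\in C_c^\infty(\Omega_0)$ be equal to $1$ on the closed concentric cube of side $1-\kappa/2$, with $0\leq\chi\leq1$ and $|\dif\chi|\leq c/\kappa$. Let $\Omega$ be the complement of this cube in $\Omega_0$, so that $|\Omega|\leq c\kappa$.

The map $u(x)=Ax-\chi(x)Ex$ has $\dif u=A_0$ on the inner cube, and $|\dif u|\leq c|A|$ on $\Omega$. Apply Lemma \ref{lem:insert} to $u$ on $\Omega$, with $H={\rm Id}$, $F_1=f$, $F_2=|\cdot-A|^p$ and the test functions above. Adding $-\chi Ex$ to the result, we obtain $\psi$ with
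$$\int_{\Omega_0}f(A+\dif\psi)\leq c\,\theta\kappa|A|^p+\eta\,,\qquad\int_{\Omega_0}|\dif\psi|^p\leq\bigl(\kappa^p+c(1+C_\theta)^p\kappa\bigr)|A|^p+\eta\,.$$
It suffices to take $c\,\theta\leq\frac14$ and $\eta\leq\frac14f(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flex}]
It is enough to approximate a smooth map $u_0$. Choose a locally finite smooth triangulation of $M$, so fine that each closed simplex and its image lie in charts which carry quaternionic frames. In these charts the frames are matrix functions $H(x)$ and $G(y)$. On the interior $\Omega$ of a simplex of top dimension, put
$$\mathcal E(u)=\int_\Omega f\bigl(G(u)^{-1}\,\dif u\,H\bigr)\,.$$

Given $u_k$ and $x\in\Omega$, apply Lemma \ref{lem:step} to $G(u_k(x))^{-1}\dif u_k(x)H(x)$. From the resulting $\psi$, form $\psi_x=G(u_k(x))\,\psi\circ H(x)^{-1}$. Then Lemma \ref{lem:insert}, with $F_1=f(G(y)^{-1}AH(x))$ and $F_2=|A-\dif u_k(x)|^p$, gives $u_{k+1}=u_k+\psi_k$, where $\psi_k\in C_c^\infty(\Omega,\R^{4n})$ satisfies $|\psi_k|\leq4^{-k}\eta$ and
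$$\mathcal E(u_{k+1})\leq\tfrac12\mathcal E(u_k)+4^{-k}\eta\,,\qquad\int_\Omega|\dif\psi_k|^p\leq C\,\mathcal E(u_k)+4^{-k}\eta\,.$$
For small $\eta$, all the $u_k$ take values in a fixed compact subset of the chart, so $C$ does not depend on $k$.

It follows that $\mathcal E(u_k)=O(2^{-k})$, and that $\sum_k\psi_k$ converges both uniformly and in $W^{1,p}_0(\Omega)$. The limit $u$ of the $u_k$ agrees with $u_0$ on $\partial\Omega$ and satisfies $|u-u_0|\leq2\eta$. By Fatou's lemma $\mathcal E(u)=0$, so $u$ is weakly quaternionic. The maps obtained on the various simplices fit together to give the required approximation.

For the second assertion, start from a nonconstant $u_0$ which is constant on an open set, and leave it unchanged on a simplex of top dimension contained in that set. For small $\eta$ the resulting map is nonconstant. By Theorem \ref{thm:rank} it is not smooth, and so it is not twistorial.
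\end{proof}

Lastly, we examine the continuity assumption. For a compact manifold $N$ embedded in $\R^\ell$, let $W^{1,p}_{\loc}(M,N)$ consist of the maps in $W^{1,p}_{\loc}(M,\R^\ell)$ which take values in $N$ almost everywhere.

\begin{exm}\label{exm:hopf}
Let $N$ be the compact hypercomplex manifold obtained from $\Hq^m\setminus0$ by identifying $x$ with $2x$. The projection $\phi:\Hq^m\setminus0\to N$ is quaternionic, and $|\dif\phi|$ is comparable with $1/|x|$. So $\phi\in W^{1,p}_{\loc}(\Hq^m,N)$ for all $p<4m$, but $\phi$ has no continuous extension to the origin.
\end{exm}

Thus continuity cannot be omitted from Theorem \ref{thm:main}(i), and the exponent in the next result is optimal in each dimension.

\begin{prop}
Let $M$ and $N$ be almost quaternionic manifolds, with $\dim M=4m$ and $N$ compact. If $\phi\in W^{1,4m}_{\loc}(M,N)$ has quaternionic linear differential almost everywhere then it agrees almost everywhere with a smooth quaternionic map.
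\end{prop}
\begin{proof}
Choose finitely many sections $\omega_i$ which span $\Lambda_+N$ at each point, and let $\sigma=(\phi^*\omega_i)_i$. By Proposition \ref{prop:forms}(iii), $|\sigma|$ is comparable with $|\dif\phi|^2$, so $\sigma\in L^{2m}_{\loc}$. Extending the $\omega_i$ to compactly supported forms on $\R^\ell$ and mollifying $\phi$, we see that $\dif\sigma=(\phi^*\dif\omega_i)_i$. Hence $|\dif\sigma|\leq C|\dif\phi|\,|\sigma|$, and so $\dif\sigma=\Gamma\sigma$ for a matrix function $\Gamma\in L^{4m}_{\loc}$.

Let $\mathcal G$ be a properly supported left parametrix, of order $-1$, for $\dif$ on $\Lambda_+M$. Locally, it maps $L^{4m/3}$ to $L^{2m}$ and $L^{2m}$ to $L^{4m}$. Let $\chi$ be a cut-off function supported in a small ball $D$, and let $\nu=\chi\sigma$. On $D$ we have
$$\nu-\mathcal G(\Gamma\nu)=\mathcal G(\dif\chi\wedge\sigma)+(\text{a smooth term})\in L^{4m}(D)\,.$$
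By H\"older's inequality, the operator $\nu\mapsto\mathcal G(\Gamma\nu)|_D$ has norm at most $C\|\Gamma\|_{L^{4m}(D)}$ on both $L^{2m}(D)$ and $L^{4m}(D)$. If $D$ is small, the Neumann series gives $\nu\in L^{4m}(D)$. So $\phi\in W^{1,8m}_{\loc}$. It therefore has a continuous representative, to which Theorem \ref{thm:reg} applies.
\end{proof}

\appendix
\section{Comparison with earlier results}

For immersions, Theorem \ref{thm:main}(iii) amounts to the known fact that quaternionic submanifolds are totally geodesic (see \cite[Proposition 2.12]{IMOP}). For submersions, the tensor $S^\alpha$ already occurs, along a horizontal distribution, in the proof of \cite[Theorem 3.5]{IMOP}. For fixed connections, \cite[Theorem 3.7]{IMOP} identifies the maps which are twistorial for $\J'$ with the totally geodesic quaternionic maps. Theorem \ref{thm:main} shows that every nonconstant quaternionic map is of this kind, for a suitable connection on its domain.

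When both manifolds have dimension four, weakly quaternionic maps are the continuous, orientation preserving, weakly conformal maps. In that case the smoothness of $W^{1,2}_{\loc}$ maps is due to Iwaniec and Martin \cite{IM} for Euclidean domains, and to Shachar \cite[Theorem 1.3]{Sha} for Riemannian manifolds. The idea of pulling back closed forms, so as to get a linear elliptic system for the minors, is taken from these papers. That of recovering the differential from its minors comes from \cite{Sha}. Quaternionic maps from domains of $\Hq$ to $\Hq^n$ are also conformal curves for a calibration, a class whose Liouville properties are studied in \cite{IP}. For conformal maps in even dimension the critical exponent is half the dimension \cite{IM}, whereas for quaternionic maps it is $2$ in all dimensions.

Irregular weakly conformal maps of Euclidean domains, below the critical exponent, were constructed in \cite{IM}, and continuous ones by Hencl and Zhang \cite{HZ}. The instability of the conformal matrices in that range is proved in \cite{Yan}. The two halves of the proof of Lemma \ref{lem:hull} are dual forms of staircase laminate constructions; see \cite{AFS} and, for the reduction of the rank, \cite{KMSX}.

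\end{document}
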